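\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ad}{\operatorname{Ad}}
\begin{document}

\begin{center}
{\LARGE The full Galois correspondence for compact actions on C*-algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\textbf{Abstract.} Let a compact group $G$ act faithfully on a C*-algebra $A$, and let $\cS$ be a group of automorphisms commuting with $G$. Suppose that $\cS$, together with the unitaries of $A^G$, acts minimally on $A$. We prove that the $\cS$-invariant C*-algebras between $A^G$ and $A$ correspond bijectively to all the closed subgroups of $G$. The subalgebras need not be $G$-invariant, and neither simplicity nor separability is assumed. For free actions the hypothesis is also necessary, unless $G$ has order $1$, $2$ or $4$. The correspondence extends to closed bimodules, and to actions of $SU_q(2)$ and of all compact quantum groups of Kac type.

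\section{Introduction}

Let $\delta$ be a faithful action of a compact group $G$ on an operator algebra $A$. Each closed subgroup $H$ gives an intermediate algebra $A^G\subset A^H\subset A$, and one asks when these are the only ones. For von Neumann algebras, Kishimoto \cite{Ki} assumed that $\delta$ commutes with an ergodic group $\cS$ and showed that the intermediate algebras invariant under both $G$ and $\cS$ come from normal subgroups. Izumi, Longo and Popa \cite{ILP} obtained all intermediate algebras and all closed subgroups when $(A^G)'\cap A=\CC1$. They also treated compact Kac algebras, where left coideals replace subgroups, and Tomatsu \cite{To} treated compact quantum groups.

For C*-algebras there are two kinds of results. Peligrad \cite[Theorem 14]{P1}, \cite[Theorem 3.3]{P2} proved the analogue of Kishimoto's theorem when $\cS$ is minimal, that is, when $A$ has no nontrivial $\cS$-invariant hereditary C*-subalgebra. Here $A$ is arbitrary, but only $G$-invariant subalgebras and normal subgroups are reached. Mukohara \cite{Mu}, using a theorem of Izumi \cite{Iz}, reached all closed subgroups when there is no group $\cS$, the algebra $A$ is separable, $G$ is second countable, $A^G$ is simple and $(A^G)'\cap M(A)=\CC1$. Her method rests on proper outerness of endomorphisms of simple C*-algebras, which Hern\'andez Palomares and Mukohara \cite{HM} have since developed further and applied to irreducible discrete inclusions. Kwa\'sniewski and Meyer \cite{KM}, extending Cameron and Smith \cite{CS}, proved the correspondence for outer saturated Fell bundles over discrete groups with simple unit fibre. This covers abelian $G$, for which they also list a Galois correspondence among several characterizations of C*-irreducibility. For commutative $A$ the question belongs to the classical theory of group extensions of minimal flows \cite{El}.

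In this paper we prove a theorem that contains both kinds of results. Our hypothesis is:
\begin{quote}
(I) $A^G$ has no nontrivial closed $\cS$-invariant ideal, and every $\cS$-invariant element of $(A^G)'\cap M(A)$ is a scalar.
\end{quote}
It turns out to be equivalent to minimality of the group generated by $\cS$ and the inner automorphisms coming from $A^G$. In particular it holds when $\cS$ is minimal. Under (I), the map $H\mapsto A^H$ is a bijection from the closed subgroups onto all the $\cS$-invariant intermediate C*-algebras (Theorem \ref{main}). Thus the assumption of $G$-invariance can be deleted from the main theorem of \cite{P1}. For trivial $\cS$ we get the theorem of Mukohara and Izumi without countability assumptions. We also classify the closed $\cS$-invariant $A^G$-bimodules in $A$. Conversely, for a free action of a group whose order is not $1$, $2$ or $4$, the Galois correspondence implies (I) (Theorem \ref{converse}). There are counterexamples in each of the three excluded orders.

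We work with compact quantum groups where this costs no extra effort. Theorem \ref{quantum} gives the correspondence with left coideal subalgebras for all quantum groups of Kac type, and for some others, such as $SU_q(2)$. For an arbitrary compact quantum group it determines the algebraic part of each $\cS$-invariant intermediate algebra, but we do not decide whether that part is always dense.

The main tool is a mean ergodic theorem for C*-correspondences (Proposition \ref{ergodic}), which takes the place of proper outerness. Its proof adapts the minimal norm argument of Alaoglu and Birkhoff \cite{AB} to inner products with values in a C*-algebra. The idea of isolating Fourier coefficients by averages with operator coefficients is found in \cite{CS,KU,KM}, and averages that also involve a group action appear in \cite{AU}. The description of intermediate algebras by subspaces of the representation spaces is due to \cite{ILP}.

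\section{Notations and preliminary results}

C*-algebras are not assumed unital or separable, and ideals are closed and two sided unless stated otherwise. We write $\widetilde D=D+\CC1\subset M(D)$. The symbols $\otimes$ and $\odot$ denote the minimal and the algebraic tensor product, and $\iota$ is the identity map.

\subsection{Group actions and averaging maps}

Let a group $\cS$ act by automorphisms on a C*-algebra $D\ne0$. We call $D$ \emph{$\cS$-simple} if it has no nonzero proper $\cS$-invariant ideal. As in \cite{P1}, the action is \emph{minimal} if $D$ has no nonzero proper $\cS$-invariant hereditary C*-subalgebra. (This is called strong minimality in \cite{BS}.)

An \emph{$\cS$-correspondence} is a right Hilbert $D$-module $X$, with a nondegenerate left action of $D$ by adjointable operators and a linear action of $\cS$, such that
\[
s(axb)=s(a)s(x)s(b),\qquad \langle s(x),s(y)\rangle=s(\langle x,y\rangle).
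\]
Let $\cK$ be the set of finite expressions
\[
T=\sum_i a_i^*\,s_i(\,\cdot\,)\,a_i,\qquad s_i\in\cS,\ a_i\in D.
\]
Such an expression acts on every $\cS$-correspondence. It also acts, as a completely positive map of norm at most $\|T(1)\|$, on $\widetilde D$ and on every C*-algebra containing $D$ to which the action of $\cS$ extends. For $c\in D$, let $\cK_c$ consist of the expressions with $a_i\in s_i(c)D$ for all $i$. This is a convex cone. It is stable under composition on the left with elements of $\cK$, with elements of $\cS$, and with $\Ad u$ for unitaries $u\in\widetilde D$.

\begin{lemma}\label{maps}
i) If $T\in\cK$ and $T(1)\le1$, then $\langle Tx,Tx\rangle\le T(\langle x,x\rangle)$ in every $\cS$-correspondence.\newline
ii) Let $T\in\cK_c$ and $b\in\widetilde D$. Then $T(b)$ depends only on $c^*bc$, and $T(b)\ge0$ if $c^*bc\ge0$.\newline
iii) If $D$ is $\cS$-simple and $c\neq0$, there is a net $(T_\lambda)$ in $\cK_c$ with $T_\lambda(1)\le1$ and $T_\lambda(1)d\to d$ for all $d\in D$.
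\end{lemma}

\begin{proof}
i) The adjointable operator $r:X^n\to X$, $r((x_i))=\sum a_i^*x_i$, is a contraction, because $rr^*$ is left multiplication by $T(1)$. Apply it to $(s_i(x)a_i)_i$.

ii) If $a_i=s_i(c)d_i$, then $T(b)=\sum d_i^*s_i(c^*bc)d_i$.

iii) Let $P=\{T(1):T\in\cK_c\}$. By polarization, the closed span of this cone is the $\cS$-invariant ideal generated by $c^*c$, which is $D$. So it suffices to treat finitely many elements $d=q_1,\dots,q_m$ of $P$. Put $p=\sum q_j$ and $p_n=(p+1/n)^{-1/2}p\,(p+1/n)^{-1/2}$. Then $p_n\in P$, $p_n\le1$, and
$\|(1-p_n)q_j^{1/2}\|^2\le\|(1-p_n)p(1-p_n)\|\to0$.
\end{proof}

We will also use excision of pure states.

\begin{proposition}\label{excision}
Let $\omega$ be a pure state of $D$, let $b_1,\dots,b_n\in D$ and let $\varepsilon>0$. There is a positive $a\in D$ of norm one with $\|a(b_j-\omega(b_j)1)a\|<\varepsilon$ for all $j$.
\end{proposition}

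\begin{proof}
See \cite[Proposition 2.2]{AAP}.
\end{proof}

\subsection{Compact group and quantum group actions}

We refer to \cite{Wo,DC} for the standard facts recalled here. Let $G$ be a compact quantum group in reduced form, so that the Haar state $\mu$ of $(C(G),\Delta)$ is faithful. It is of \emph{Kac type} if $\mu$ is a trace. For $\pi\in\widehat G$ fix a unitary matrix $u^\pi=[u^\pi_{ij}]$ of size $n_\pi$ in the class $\pi$. The elements $u^\pi_{ij}$ form a basis of a dense $*$-subalgebra $\cO(G)$, and $\Delta(u^\pi_{ij})=\sum_ku^\pi_{ik}\otimes u^\pi_{kj}$. By the orthogonality relations, $\mu((u^\pi_{ij})^*u^\sigma_{kl})$ vanishes unless $\pi=\sigma$ and $j=l$, and in that case it does not depend on $j$. The trivial class is denoted by $\pi_0$.

An \emph{action} of $G$ on a C*-algebra $A\neq0$ is an injective $*$-homomorphism $\delta:A\to A\otimes C(G)$ such that $(\delta\otimes\iota)\delta=(\iota\otimes\Delta)\delta$ and $\delta(A)(1\otimes C(G))$ spans a dense subspace. It is \emph{faithful} if the slices $(\varphi\otimes\iota)\delta(a)$, for $\varphi\in A^*$ and $a\in A$, generate $C(G)$. For a compact group these are the usual notions, with $\delta(a)(g)=\delta_g(a)$.

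The map $E=(\iota\otimes\mu)\delta$ is a faithful conditional expectation onto
\[
D=A^G=\{a\in A:\delta(a)=a\otimes1\}.
\]
An approximate unit of $D$ is one for $A$, so $\widetilde D\subset M(A)$. We fix a subgroup $\cS$ of
\[
Aut_\delta(A)=\{s\in Aut(A):\delta s=(s\otimes\iota)\delta\}.
\]

Let $M_\pi$ be the space of rows $a=(a_1,\dots,a_{n_\pi})$ over $A$ with $\delta(a_j)=\sum_ia_i\otimes u^\pi_{ij}$. It is stable under $\cS$ and under left and right multiplication by $D$. For $\xi\in\CC^{n_\pi}$ put $a\xi=\sum_j\xi_ja_j$. For a subspace $K\subset\CC^{n_\pi}$, let $M_\pi K$ be the span of the elements $a\xi$ with $a\in M_\pi$ and $\xi\in K$. The spectral subspaces are $A_\pi=M_\pi\CC^{n_\pi}$. Their sum $\cA$ is a dense $*$-subalgebra of $A$. There are bounded projections $P_\pi:A\to A_\pi$ vanishing on $A_\sigma$ for $\sigma\ne\pi$, and $P_{\pi_0}=E$.

For $a,b\in M_\pi$ write $(b|a)=E(b_1^*a_1)$. Unitarity of $u^\pi$ gives
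\begin{equation}\label{inv}
\sum_ja_jb_j^*\in D,
\end{equation}
and the orthogonality relations give
\begin{equation}\label{orth}
E(b_j^*(a\xi))=\xi_j\,(b|a),\qquad E(b_j^*x)=E(b_j^*P_\pi(x))\quad(x\in A).
\end{equation}
In particular, if $a\ne0$, then $(a|a)\neq0$ and the entries of $a$ are linearly independent.

\begin{lemma}\label{spectral}
i) For finite $F\subset\widehat G$, the space $A_F=\sum_{\pi\in F}A_\pi$ is an $\cS$-correspondence with $\langle x,y\rangle=E(x^*y)$. Its Hilbert module norm is equivalent to the norm of $A$.\newline
ii) If $x\in A$ and $P_\pi(x)=0$ for all $\pi$, then $x=0$.\newline
iii) Let $x\in A$ and let $K\subset\CC^{n_\pi}$ be a subspace. Then $P_\pi(x)\in M_\pi K$ if and only if $(\omega(E(b_j^*x)))_j\in K$ for all $b\in M_\pi$ and all pure states $\omega$ of $D$.
\end{lemma}

\begin{proof}
i) The space $A_F$ is the range of a bounded projection, so it is closed. Choose $q\in\cO(G)$ such that $[\mu(q^*u^\pi_{ij})]$ is the identity matrix for all $\pi\in F$. For $x\in A_F$ we have $x=(\iota\otimes\mu)((1\otimes q^*)\delta(x))$. The Cauchy--Schwarz inequality gives $x^*x\le\mu(q^*q)E(x^*x)$. The remaining properties are immediate.

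ii) By (\ref{orth}), $E(y^*x)=0$ for all $y\in\cA$. Hence $E(x^*x)=0$.

iii) Extend a basis of $K$ to a basis $(\xi^k)$ of $\CC^{n_\pi}$, and write $P_\pi(x)=\sum_ka^k\xi^k$ with $a^k\in M_\pi$. By (\ref{orth}), the vector in question is $\sum_k\omega((b|a^k))\xi^k$. It lies in $K$ for all $b$ and $\omega$ only if $a^k=0$ whenever $\xi^k\notin K$. The other implication follows directly from (\ref{orth}).
\end{proof}

A \emph{left coideal} is a subspace $W\subset\cO(G)$ with $\Delta(W)\subset\cO(G)\odot W$. It is a \emph{left coideal subalgebra} if it is also a $*$-subalgebra containing $1$. Applying the functionals dual to the basis $(u^\pi_{ij})$ to the first leg of $\Delta$, one sees that the left coideals are exactly the spaces
\[
W=\operatorname{span}\{(u^\pi\xi)_i:\ \pi\in\widehat G,\ \xi\in K_\pi,\ 1\le i\le n_\pi\},
\]
where $(K_\pi)$ is a uniquely determined family of subspaces $K_\pi\subset\CC^{n_\pi}$. We put
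\begin{equation}\label{AW}
\cA(W)=\sum_\pi M_\pi K_\pi=\{x\in\cA:\delta(x)\in\cA\odot W\}.
\end{equation}
To check the second equality, let $p_\pi$ be the orthogonal projection onto $K_\pi$, and define a functional $\phi$ on $\cO(G)$ by $[\phi(u^\pi_{ij})]=p_\pi$. The map $\Phi_W=(\iota\otimes\phi)\delta$ on $\cA$ sends $a\xi$ to $a(p_\pi\xi)$. Since $\phi$ agrees with the counit on $W$, the map $\Phi_W$ fixes every $x$ with $\delta(x)\in\cA\odot W$. This gives one inclusion, and the other is clear.

Let $A(W)$ be the closure of $\cA(W)$. It is an $\cS$-invariant $D$-bimodule. By (\ref{AW}), it is a C*-algebra containing $D$ when $W$ is a left coideal subalgebra.

The dual of $G$ is \emph{centrally weakly amenable} if there are finitely supported functions $\theta_\lambda:\widehat G\to\CC$, converging pointwise to $1$, such that the maps $\Theta_\lambda:u^\pi_{ij}\mapsto\theta_\lambda(\pi)u^\pi_{ij}$ have uniformly bounded completely bounded norms on $C(G)$. This holds for every compact group, since $L^1(G)$ has a bounded approximate unit of central trigonometric polynomials. By \cite{DFY}, it also holds for $SU_q(2)$ and for the free orthogonal quantum groups.

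\begin{lemma}\label{density}
Let $W$ be a left coideal, and let $x\in A$ satisfy $P_\pi(x)\in\cA(W)$ for all $\pi$. Then $x\in A(W)$ in each of the following cases:\newline
i) the dual of $G$ is centrally weakly amenable;\newline
ii) $G$ is of Kac type and $W$ is a left coideal subalgebra.
\end{lemma}

\begin{proof}
i) The maps $\Phi_\lambda=\sum_\pi\theta_\lambda(\pi)P_\pi$ satisfy $\delta\Phi_\lambda=(\iota\otimes\Theta_\lambda)\delta$. As $\delta$ is isometric, they are uniformly bounded. They converge pointwise to the identity on $\cA$, hence on $A$, and $\Phi_\lambda(x)\in\cA(W)$.

ii) Let $\Theta$ be the trace preserving conditional expectation of $L^\infty(G)$ onto $W''$. It is given by the orthogonal projection of $L^2(G)$ onto the closure of $W$, so the orthogonality relations yield $\Theta((u^\pi\xi)_i)=(u^\pi p_\pi\xi)_i$. Thus $\Theta$ restricts to a unital completely positive map of $C(G)$, and $\delta\Phi_W=(\iota\otimes\Theta)\delta$ on $\cA$. Therefore $\Phi_W$ extends to a contraction $A\to A(W)$ commuting with all $P_\pi$. By Lemma \ref{spectral} ii), $x=\Phi_W(x)$.
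\end{proof}

Finally, an action of a compact group is \emph{free} if the functions $g\mapsto a\delta_g(b)$, for $a,b\in A$, span a dense subspace of $C(G,A)$. This is Ellwood's condition. See \cite{DY} for its equivalence with the saturation property used in \cite{P1}; we will not need that equivalence.

\section{Galois correspondence}

We begin with the mean ergodic theorem, in which no compact action is involved.

\begin{proposition}\label{ergodic}
Let $D$ be an $\cS$-simple C*-algebra, $X$ an $\cS$-correspondence, $x\in X$ and $0\ne c\in D$. There is a net $(T_\lambda)$ in $\cK_c$ with $T_\lambda(1)\le1$ such that, for every $d\in D$,
\[
T_\lambda(1)d\to d\qquad\text{and}\qquad T_\lambda(x)d\to V(d)
\]
in norm, where $V:D\to X$ is a bounded $D$-bimodule map commuting with $\cS$.
\end{proposition}

\begin{proof}
Let $\mathcal L$ be the convex set $\{T\in\cK_c:T(1)\le1\}$, and write $Q(T)=\langle Tx,Tx\rangle$. Call $t\ge0$ \emph{admissible} if there is $N>0$ such that, in $\widetilde D$,
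\begin{equation}\label{adm}
Q(T)+N(1-T(1))\ge t1\qquad\text{for all }T\in\mathcal L.
\end{equation}
The number $0$ is admissible. Multiplying (\ref{adm}) by $d^*$ and $d$ and using Lemma \ref{maps} i) and iii), we see that admissible numbers are at most $\|x\|^2$. Let $\gamma$ be their supremum. Call a net $(T_\lambda)$ in $\mathcal L$ \emph{minimizing} if $T_\lambda(1)d\to d$ for all $d\in D$ and $\limsup\|T_\lambda x\|^2\le\gamma$.

We first show that minimizing nets exist. Let $t>\gamma$ and $N>0$. Since $t$ is not admissible, there is $T\in\mathcal L$ such that
\[
b=t1-Q(T)-N(1-T(1))
\]
has nonzero positive part $b_+$. Choose $d_0\in D$ with $k=b_+d_0\ne0$. Then $k\in D$ and $k^*bk\ge0$. For every $U\in\cK_k$ with $U(1)\le1$, Lemma \ref{maps} ii) gives
\[
U(Q(T))+N\big(U(1)-UT(1)\big)\le tU(1)\le t1.
\]
Both terms on the left are positive. Hence $UT\in\mathcal L$ and, by Lemma \ref{maps} i),
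\[
\|UTx\|^2\le t,\qquad\|U(1)-UT(1)\|\le t/N.
\]
By Lemma \ref{maps} iii), we can choose $U$ so that $U(1)d$ is as close to $d$ as we wish for $d$ in a given finite set. Taking $t$ close to $\gamma$ and $N$ large, we obtain a minimizing net.

Now let $(T_\lambda)$ and $(T'_\nu)$ be minimizing nets, and let $t,N$ satisfy (\ref{adm}). Put $z=T_\lambda x-T'_\nu x$ and $T=\frac12(T_\lambda+T'_\nu)\in\mathcal L$. The parallelogram identity gives
\begin{align*}
\tfrac14\langle z,z\rangle&=\tfrac12Q(T_\lambda)+\tfrac12Q(T'_\nu)-Q(T)\\
&\le\big(\tfrac12\|T_\lambda x\|^2+\tfrac12\|T'_\nu x\|^2-t\big)1+N(1-T(1)).
\end{align*}
Multiplying by $d^*$ and $d$, we get $\limsup_{\lambda,\nu}\|zd\|^2\le4(\gamma-t)\|d\|^2$. Since $t$ can be taken arbitrarily close to $\gamma$, it follows that $zd\to0$. So $V(d)=\lim T_\lambda(x)d$ exists and is the same for all minimizing nets. It is a bounded right module map.

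If $(T_\lambda)$ is minimizing, so are $(s\circ T_\lambda)$ for $s\in\cS$ and $(\Ad u\circ T_\lambda)$ for a unitary $u\in\widetilde D$. Therefore
\[
V(s(d))=\lim s(T_\lambda x)s(d)=s(V(d)),\qquad V(ud)=\lim u(T_\lambda x)u^*ud=uV(d).
\]
The unitaries span $\widetilde D$, so $V$ is also a left module map.
\end{proof}

We return to the setting of Section 2.2, with $D=A^G$ and $\cS\subset Aut_\delta(A)$. Let $\widetilde\cS\subset Aut_\delta(A)$ be the group generated by $\cS$ and the automorphisms $\Ad u$, for unitaries $u\in\widetilde D$. Put
\[
\cR=\{r\in M(A)\cap D':s(r)=r\text{ for all }s\in\cS\}.
\]
Condition (I) says that $D$ is $\cS$-simple and $\cR=\CC1$. From now on, a \emph{bimodule} is a closed $\cS$-invariant $D$-subbimodule of $A$, and an \emph{intermediate algebra} is an $\cS$-invariant C*-algebra $B$ with $D\subset B\subset A$.

\begin{lemma}\label{average}
Assume (I). Let $\omega$ be a pure state of $D$, and let $d\in D$ with $\|d\|\le1$. There is a net of contractions in $\cK$ converging pointwise in norm on $A$ to the map $x\mapsto\omega(E(x))\,d^*d$.
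\end{lemma}

\begin{proof}
It suffices to approximate this map on finitely many elements $x_1,\dots,x_n$ of $\cA$. Write
\[
x_j=t_j1+b_j+y_j,\qquad t_j=\omega(E(x_j)),\quad b_j=E(x_j)-t_j1.
\]
Then all $y_j$ lie in $A_F$ for a finite set $F$ not containing $\pi_0$. Given $\varepsilon>0$, Proposition \ref{excision} provides a positive $a\in D$ of norm one with $\|ab_ja\|<\varepsilon$ for all $j$. Let $c=(a-\frac12)_+\neq0$, and let $f(t)=1/\max(t,\frac12)$. Then $c=af(a)c$, so
\[
c^*b_jc=c^*\big(f(a)ab_jaf(a)\big)c.
\]
By Lemma \ref{maps} ii), $\|T(b_j)\|\le4\varepsilon$ for all $T\in\cK_c$ with $T(1)\le1$.

Apply Proposition \ref{ergodic} to this $c$ and to the vector $(y_1,\dots,y_n)$ in the direct sum of $n$ copies of $A_F$. By Lemma \ref{spectral} i), we obtain a net $(T_\lambda)$ and bounded $\cS$-equivariant bimodule maps $V_j:D\to A_F$ with $T_\lambda(y_j)d\to V_j(d)$ in the norm of $A$.

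We claim that $V_j=0$. Let $(e_\alpha)$ be an approximate unit of $D$. For $b\in D$, both $V_j(e_\alpha)b$ and $bV_j(e_\alpha)$ converge to $V_j(b)$. Since $DA$ and $AD$ are dense in $A$, the bounded net $V_j(e_\alpha)$ converges strictly to some $r\in M(A)$ with $rb=V_j(b)=br$. Equivariance of $V_j$ gives $s(r)=r$ for $s\in\cS$. So $r\in\cR$ is a scalar, and $V_j(D)\subset D\cap A_F=0$.

Consequently, for large $\lambda$, we have $\|d^*T_\lambda(x_j)d-t_jd^*d\|<5\varepsilon$ for all $j$. The map $d^*T_\lambda(\,\cdot\,)d$ is a contraction in $\cK$.
\end{proof}

For a bimodule $X$, define
\[
W(X)=\operatorname{span}\{(\varphi\otimes\iota)\delta(x):x\in X\cap\cA,\ \varphi\in A^*\}.
\]
The next lemma shows that $X$ is preserved by the spectral projections, although it need not be preserved by $G$.

\begin{lemma}\label{bimodule}
Assume (I), and let $X$ be a bimodule. Then $W(X)$ is a left coideal, and $P_\pi(X)\subset\cA(W(X))=X\cap\cA$ for all $\pi\in\widehat G$.
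\end{lemma}

\begin{proof}
Put $K_\pi=\{\xi\in\CC^{n_\pi}:M_\pi\xi\subset X\}$ if $M_\pi\neq0$, and $K_\pi=0$ otherwise. Suppose $M_\pi\ne0$, and let $x\in X$ and $a,b\in M_\pi$. For $T=\sum_kd_k^*s_k(\,\cdot\,)d_k\in\cK$ we have
\[
\sum_ja_jT(b_j^*x)=\sum_k\Big(\sum_ja_jd_k^*s_k(b_j)^*\Big)s_k(x)d_k .
\]
By (\ref{inv}), applied to the rows $ad_k^*$ and $s_k(b)$, the sums in parentheses belong to $D$. So the left hand side belongs to $X$. By Lemma \ref{average},
\[
\sum_j\omega(E(b_j^*x))\,a_jd^*d\in X
\]
for every pure state $\omega$ of $D$ and every contraction $d\in D$. Let $d^*d$ run through an approximate unit. Since $a$ is arbitrary, we get $(\omega(E(b_j^*x)))_j\in K_\pi$. Lemma \ref{spectral} iii) now gives $P_\pi(x)\in M_\pi K_\pi\subset X$.

Hence $X\cap\cA=\sum_\pi M_\pi K_\pi$. Finally, $\delta(a\xi)=\sum_ia_i\otimes(u^\pi\xi)_i$, and the entries of a nonzero row $a$ are linearly independent. So $W(X)$ is the left coideal associated with $(K_\pi)$.
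\end{proof}

The first part of the following lemma is a form of the strong topological transitivity of Bratteli, Elliott and Robinson \cite{BER}, who used that property to prove that spectral subspaces are nonzero.

\begin{lemma}\label{algebra}
Assume (I).\newline
i) Let $x_1,\dots,x_m\in A$ be linearly independent and let $y_1,\dots,y_m\in A$. If $\sum_ix_i\,d\,s(y_i)=0$ for all $d\in D$ and $s\in\cS$, then all $y_i$ are zero.\newline
ii) If $B$ is an intermediate algebra, then $W(B)$ is a left coideal subalgebra.\newline
iii) If $\delta$ is faithful, then $M_\pi\ne0$ for all $\pi$, and $W\mapsto A(W)$ is injective on left coideals.
\end{lemma}

\begin{proof}
i) The hypothesis gives $\sum_ix_iT(y_iz)=0$ for all $T\in\cK$ and $z\in A$. By Lemma \ref{average} and an approximate unit, $\sum_i\omega(E(y_iz))x_i=0$ for every pure state $\omega$ of $D$. Thus $E(y_iz)=0$ for all $i$ and $z$. Take $z=y_i^*$.

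ii) The left coideal $W(B)$ is selfadjoint and contains $1$. For $x,y\in B\cap\cA$, write $\delta(x)=\sum_ix_i\otimes f_i$ and $\delta(y)=\sum_jy_j\otimes g_j$, where each of the families $(x_i)$ and $(y_j)$ is linearly independent. We must show that $f_ig_j\in W(B)$. Let $\nu$ be a linear functional on $\cO(G)$ vanishing on $W(B)$. For $d\in D$ and $s\in\cS$ we have $x\,d\,s(y)\in B\cap\cA$, so
\[
0=(\iota\otimes\nu)\delta(x\,d\,s(y))=\sum_ix_i\,d\,s\Big(\sum_j\nu(f_ig_j)y_j\Big).
\]
By i), $\nu(f_ig_j)=0$ for all $i,j$, as required.

iii) By ii) and faithfulness, $W(A)=\operatorname{span}\{u^\pi_{ij}:M_\pi\ne0\}$ is dense in $C(G)$. By the orthogonality relations, no class $\pi$ can be missing. Now let $W$ correspond to $(K_\pi)$. The condition in Lemma \ref{spectral} iii) is closed in $x$, so it holds on $A(W)$ with $K=K_\pi$. For $0\ne a\in M_\pi$, formula (\ref{orth}) then shows that $a\xi\in A(W)$ exactly when $\xi\in K_\pi$. Thus $A(W)$ determines $W$.
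\end{proof}

\begin{theorem}\label{quantum}
Let $\delta$ be a faithful action of a compact quantum group $G$ on a C*-algebra $A$, and let $\cS$ be a subgroup of $Aut_\delta(A)$. The following are equivalent:\newline
i) condition (I) holds;\newline
ii) $\widetilde\cS$ acts minimally on $A$;\newline
iii) for every bimodule $X$ there is a left coideal $W$ with $P_\pi(X)\subset\cA(W)\subset X$ for all $\pi$.

If they hold, then $W\mapsto A(W)$ is a bijection from the left coideal subalgebras of $\cO(G)$ onto the intermediate algebras $B$ in which $B\cap\cA$ is dense. If $G$ is of Kac type, or if its dual is centrally weakly amenable, these are all the intermediate algebras. In the centrally weakly amenable case, $W\mapsto A(W)$ is also a bijection from all left coideals onto all bimodules.
\end{theorem}

\begin{proof}
i)$\Rightarrow$iii) is Lemma \ref{bimodule}.

iii)$\Rightarrow$ii). Let $C\ne0$ be an $\widetilde\cS$-invariant hereditary C*-subalgebra, and let $L=\overline{AC}$ be its closed left ideal. As in the proof of \cite[Theorem 16]{P1}, $Lu=u(u^*Lu)\subset L$ for unitaries $u\in\widetilde D$. So $L$ is a bimodule. Since $E$ is faithful, $P_{\pi_0}(L)\neq0$. The coideal given by iii) therefore has $K_{\pi_0}=\CC$, that is, $D\subset L$. Hence $L=A$ and $C=L\cap L^*=A$.

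ii)$\Rightarrow$i). If $J\neq0$ is an $\cS$-invariant ideal of $D$, then $\overline{JAJ}$ is $\widetilde\cS$-invariant and hereditary, so it equals $A$. Applying $E$ gives $J=D$. If $\cR\ne\CC1$, there are nonzero positive $r_1,r_2\in\cR$ with $r_1r_2=0$. Then $\overline{r_1Ar_1}$ is a nonzero proper $\widetilde\cS$-invariant hereditary C*-subalgebra, contrary to ii).

Assume these conditions. Injectivity of $W\mapsto A(W)$ is Lemma \ref{algebra} iii). For a bimodule $X$, the closure of $X\cap\cA$ is $A(W(X))$, by Lemma \ref{bimodule}. If $X$ is an intermediate algebra, $W(X)$ is a left coideal subalgebra, by Lemma \ref{algebra} ii). This gives the first bijection. In the remaining assertions, $X=A(W(X))$ by Lemmas \ref{bimodule} and \ref{density}.
\end{proof}

For a compact group $G$ and a subset $B\subset A$, let $G^B$ be the closed subgroup of elements fixing $B$ pointwise. We come to our main result.

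\begin{theorem}\label{main}
Let $\delta$ be a faithful action of a compact group $G$ on a C*-algebra $A$, and let $\cS$ be a subgroup of $Aut_\delta(A)$. Assume (I), or equivalently that $\widetilde\cS$ acts minimally on $A$. This holds in particular if $\cS$ acts minimally on $A$. Then:\newline
i) The maps $H\mapsto A^H$ and $B\mapsto G^B$ are mutually inverse bijections between the closed subgroups of $G$ and the $\cS$-invariant C*-algebras $B$ with $A^G\subset B\subset A$.\newline
ii) Every closed $\cS$-invariant $A^G$-bimodule in $A$ is the closure of $\sum_\pi M_\pi K_\pi$ for a unique family of subspaces $K_\pi\subset\CC^{n_\pi}$.\newline
iii) The action is free.
\end{theorem}

\begin{proof}
i) For a closed subgroup $H$, let $W_H=\cO(G)\cap C(G/H)$. This is the left coideal subalgebra for which $K_\pi$ is the space of $H$-fixed vectors. Averaging over $H$ shows that $W_H$ is dense in $C(G/H)$, so $W_H$ determines $H$. Since $\delta_g(a\xi)=a(u^\pi(g)\xi)$, averaging also shows that $A(W_H)=A^H$.

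Conversely, let $W$ be a left coideal subalgebra, and put
\[
H=\{h\in G:f(h)=f(e)\text{ for all }f\in W\}.
\]
As $W$ is invariant under left translations, it fails to separate two points $g,g'$ exactly when $g^{-1}g'\in H$. So $H$ is a closed subgroup, $W\subset W_H$, and $W$ is dense in $C(G/H)$ by the Stone--Weierstrass theorem. If an $H$-fixed vector $\xi$ is orthogonal to the subspace $K_\pi$ of $W$, then the functions $(u^\pi\xi)_i\in C(G/H)$ are orthogonal to $W$, so $\xi=0$. Thus $W=W_H$.

By Theorem \ref{quantum}, $H\mapsto A^H$ is a bijection. If $B=A^H$, then also $B=A^{G^B}$, and hence $G^B=H$.

ii) This is the last assertion of Theorem \ref{quantum}.

iii) Let $Y\subset C(G,A)$ be the closed span in the definition of freeness. For $a,b,x\in A$ and $T=\sum_kd_k^*s_k(\,\cdot\,)d_k\in\cK$, the function
\[
g\mapsto aT(b\,\delta_g(x))=\sum_kad_k^*s_k(b)\,\delta_g(s_k(x)d_k)
\]
belongs to $Y$. The net in Lemma \ref{average} is bounded, so it converges uniformly on compact sets. It follows that $g\mapsto\omega(E(b\,\delta_g(x)))\,a$ belongs to $Y$. Choose $0\neq c\in M_\pi$ and $\omega$ with $\omega((c|c))\ne0$, and take $b=c_i^*$, $x=c_j$. By (\ref{orth}), $a\otimes u^\pi_{ij}\in Y$. Hence $Y=C(G,A)$.
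\end{proof}

If $\delta$ is not faithful, we can apply the theorem to $G/\ker\delta$ and still obtain $B=A^{G^B}$ for every intermediate algebra. Thus \cite[Theorem 14]{P1} is the case in which $B$ is $G$-invariant.

We next show that the hypothesis of Theorem \ref{main} is forced by its conclusion.

\begin{theorem}\label{converse}
Let $\delta$ be a free action on $A$ of a compact group $G$ whose order is not $1$, $2$ or $4$, and let $\cS$ be a subgroup of $Aut_\delta(A)$. If every $\cS$-invariant C*-algebra between $A^G$ and $A$ is of the form $A^H$, then (I) holds.
\end{theorem}

\begin{proof}
Freeness has the following consequence. If $g_1,\dots,g_n\in G$ are distinct and $x_1,\dots,x_n\in A$, then
\begin{equation}\label{free}
\sum_i\delta_{g_i}(b)x_i=0\ \text{ for all }b\in A\quad\Longrightarrow\quad x_1=\dots=x_n=0.
\end{equation}
Indeed, the hypothesis gives $\sum_if(g_i)x_i=0$ for all $f\in C(G,A)$. In particular, $\delta$ is faithful. By Theorem \ref{quantum}, it suffices to show that $\widetilde\cS$ is minimal.

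\emph{Step 1: $A$ is $\cS$-simple.} Suppose $J$ is a nonzero proper $\cS$-invariant ideal, and write $D+J=A^H$. For $h\in H$, $x\in J$ and $b\in A$ we have $\delta_h(b)x=\delta_h(bx)=bx$. By (\ref{free}), $H=\{e\}$, so $D+J=A$. Define a $*$-homomorphism $\rho:A\to C(G,A/J)$ by $\rho(b)(g)=\delta_g(b)+J$. If $a\in d+J$ with $d\in D$, then $a\delta_g(b)+J=\rho(db)(g)$. By freeness, $\rho$ has dense range, so it is onto.

Fix $k\ne e$. The set $\{b\in A:\rho(b)(k)=\rho(b)(e)\}$ is a proper intermediate algebra, so it is fixed pointwise by some $h\ne e$. Thus every $f\in C(G,A/J)$ with $f(k)=f(e)$ satisfies $f(gh)=f(g)$ for all $g$. This is false: take $g\notin\{e,k\}$ and a function that vanishes at $e$, $k$ and $gh$ but not at $g$.

It follows that $\cS$-invariant central elements of $M(A)$ are scalars.

\emph{Step 2: invariant hereditary subalgebras are corners.} Let $C\ne0$ be an $\widetilde\cS$-invariant hereditary C*-subalgebra, and let $L=\overline{AC}$. As before, $L$ is a bimodule, and hence so is $C=L\cap L^*$. Therefore $D+C$ is an intermediate algebra having $C$ as an ideal, and
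\begin{equation}\label{DC}
D+C=A^{G^C}.
\end{equation}
By Step 1, $C$ is full in $A$. So $L$ is an $A$--$C$ imprimitivity bimodule, and $M(A)$ is the algebra of adjointable operators on the Hilbert $C$-module $L$. For $h\in G^C$, the restriction $\delta_h|_L$ is a unitary of this module. Hence there is a unique unitary $v_h\in M(A)$ with $v_hx=\delta_h(x)$ for $x\in L$. The map $h\mapsto v_h$ is a strictly continuous representation, and $\delta_h=\Ad v_h$. By uniqueness $v_h$ is $\cS$-invariant, so $v_h\in\cR$. The family $(v_h)$ is linearly independent: if $\sum t_hv_h=0$, then
\[
\sum\delta_h(b)\,t_hc=\sum t_hv_hbc=0\qquad(b\in A,\ c\in C),
\]
and (\ref{free}) applies.

The projection $p=\int_{G^C}v_h\,dh\in\cR$ satisfies $C\subset pAp\subset A^{G^C}$. By (\ref{DC}), $C$ is an ideal of $pAp$. Since $C$ is full in $A$, we get $C=pAp$.

Conversely, this construction applies to $C=pAp$ for any nonzero projection $p\in\cR$, and then $L=Ap$. The resulting unitaries $v_h$ make up exactly the set
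\[
\mathcal V_p=\{v\in M(A)\text{ unitary}:vp=p,\ \Ad v\in\delta(G)\}.
\]
So $\mathcal V_p$ is a linearly independent subset of $\cR$, in bijection with $G^{pAp}$.

\emph{Step 3: if $p\ne0,1$ is a projection in $\cR$ and $q=1-p$, then}
\[
\Lambda:=\{\lambda\in\mathbb T:\Ad(p+\lambda q)\in\delta(G)\}=\{1,-1\}.
\]
The group $\Lambda$ has at most two elements, by linear independence of $\mathcal V_p$. By Step 1, the intermediate algebra $pAp+qAq$ is proper, so it is fixed pointwise by some $h\neq e$. By Step 2, $\delta_h=\Ad v=\Ad v'$ with $v\in\mathcal V_p$ and $v'\in\mathcal V_q$. Then $(v')^*v$ is central and $\cS$-invariant, hence a scalar $\lambda$. Thus $v=p+\lambda q$, and $\lambda\ne1$ because $h\ne e$.

\emph{Step 4: conclusion.} There are no nonzero projections $p_1,p_2,p_3\in\cR$ with sum $1$. Otherwise, by Step 3, the four linearly dependent unitaries $p_1\pm p_2\pm p_3$ would lie in $\mathcal V_{p_1}$. It follows that selfadjoint elements of $\cR$ have at most two points in their spectrum. Indeed, three spectral points would give nonzero, pairwise orthogonal, positive elements $r_1,r_2,r_3\in\cR$. Step 2, applied to $\overline{r_iAr_i}$, would then give three nonzero orthogonal projections in $\cR$.

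Suppose that $\widetilde\cS$ is not minimal. By Step 2, $\cR$ contains a projection $p\ne0,1$. Put $q=1-p$. By the preceding paragraph, $p\cR p=\CC p$ and $q\cR q=\CC q$, so $\cR$ is either $\CC p+\CC q$ or a copy of $M_2(\CC)$. In $M_2(\CC)$, every $p+\lambda q$ with $\lambda\in\mathbb T$ is a scalar multiple of a product of two selfadjoint unitaries. By Step 3, each of these two implements an element of $\delta(G)$. This gives $\Lambda=\mathbb T$, which is impossible. Thus $\cR=\CC p+\CC q$.

By Steps 2 and 3, $G^{pAp}=G^{qAq}=\{e,h\}$, where $\delta_h=\Ad(p-q)$ and $h\neq e$. By (\ref{DC}), $D+qAq=pAp+qAq$, so $pAp=Dp$. The group $G$ preserves $\cR$ and therefore permutes $p$ and $q$. The stabilizer of $p$ has index at most two, and it fixes $Dp=pAp$ pointwise, so it equals $\{e,h\}$. Hence $G$ has order $2$ or $4$, a contradiction.
\end{proof}

The first example gives systems that satisfy (I), although $A^G$ is in general not simple and has a nontrivial relative commutant.

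\begin{example}
Let a compact group $G$ act freely on a compact Hausdorff space $Z$, commuting with a minimal action of a group $\Gamma$. Let $G$ also act, in any way, on a simple C*-algebra $C$. Give $A=C(Z)\otimes C$ the diagonal action of $G$, and let $\cS$ be induced by $\Gamma$. Then the $\Gamma$-invariant C*-algebras between $A^G$ and $A$ are exactly the algebras $A^H$, for $H$ a closed subgroup of $G$.
\end{example}

\begin{proof}
The algebra $D$ consists of the equivariant continuous functions $Z\to C$. Evaluation at any point maps $D$ onto $C$: extend a function from the orbit and average. So $D$ is a $C(Z/G)$-algebra with simple fibres. By minimality, a nonzero $\cS$-invariant ideal is nonzero in every fibre, and hence equals $D$. An element of $\cR$ is a strictly continuous $\Gamma$-invariant function from $Z$ to the centre $\CC1$ of $M(C)$, so it is constant. Theorem \ref{main} applies.
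\end{proof}

For abelian groups $K$, the inclusions in the next example are treated in \cite{ER,KM}.

\begin{example}
Let a faithful action of a compact group $K$ on a C*-algebra $C$ commute with an action of a discrete group $\Gamma$, and let $A=C\rtimes_r\Gamma$. Suppose that $C^K$ is simple and $(C^K)'\cap M(A)=\CC1$. Then the C*-algebras between $C^K$ and $A$ correspond bijectively to the left coideal subalgebras of $\cO(K)\odot\CC[\Gamma]$.
\end{example}

\begin{proof}
The action of $K$ and the dual coaction of $\Gamma$ combine to a faithful action on $A$ of the Kac type quantum group with algebra $C(K)\otimes C^*_r(\Gamma)$. Its fixed point algebra is $C^K$. Apply Theorem \ref{quantum} with trivial $\cS$.
\end{proof}

Finally, the restrictions in Theorem \ref{converse} are needed. Replacing $A$ by $A\oplus\CC$, with trivial actions on $\CC$, preserves the Galois correspondence and destroys (I). So freeness cannot be omitted. The trivial group acting on $\CC^2$, and $\mathbb Z_2$ acting on $\CC^2$ by the flip, with $\cS$ trivial, are counterexamples of orders $1$ and $2$. Here is one of order $4$.

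\begin{example}
Let $A$ be the eight dimensional C*-algebra generated by unitaries $z,u$ subject to $z^2=u^4=1$ and $uz=-zu$. Let the generator of $G=\mathbb Z_4$ act by $z\mapsto z$, $u\mapsto iu$. Let $\cS$ be generated by the automorphism $s$ with $s(z)=-z$ and $s(u)=uz$. Then the action is free, $\cS\subset Aut_\delta(A)$, and $H\mapsto A^H$ is a bijection onto the intermediate algebras. However, (I) fails.
\end{example}

\begin{proof}
Since $(uz)^2=-u^2$, the map $s$ respects the relations, and it commutes with $G$. The functions $g\mapsto u^{-j}\delta_g(u^j)$ are the characters of $G$, so the action is free. We have $D=C^*(z)$. The selfadjoint unitary $w=u^2z$ commutes with $z$, is fixed by $s$, and anticommutes with $u$. Thus $w\in\cR\setminus\CC1$.

Put $p=(1+z)/2$, so that $s(p)=1-p$. An intermediate algebra $B$ is determined by the two spaces
\[
pBp\subset\operatorname{span}\{p,wp\},\qquad(1-p)Bp\subset\operatorname{span}\{up,uwp\}.
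\]
If the second is zero, then $B$ is $D$ or $C^*(z,u^2)=A^{\mathbb Z_2}$. Otherwise $B$ contains some $x=u(\alpha+\beta w)p\neq0$. Using $u^*=uwz$, we find
\[
s(x^*)=u(\overline\beta-\overline\alpha w)p.
\]
The vectors $(\alpha,\beta)$ and $(\overline\beta,-\overline\alpha)$ are linearly independent, so $up\in B$. Then $u=up-s(up)\in B$, and $B=A$.
\end{proof}

\end{document}
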